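\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wo}{w_\circ}
\newcommand{\up}{\bigtriangleup}
\newcommand{\dn}{\bigtriangledown}

\begin{document}

\title{Signed puzzles for Schubert coefficients via bubble sort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pak and Robichaux that all Schubert
coefficients have a signed puzzle rule. We keep their region and its boundary
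labels, and replace their pieces by a simpler set. Each row of a puzzle is one
pass of bubble sort, and the rule follows from the Leibniz formula for divided
differences. The proof also shows that $n-1$ rows always suffice.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The Schubert coefficients $c^w_{u,v}$ are nonnegative integers, and finding
objects which they count is a long-standing problem \cite[Problem~11]{Sta00}.
In several special cases the answer is given by puzzles, that is, by tilings
with edge-labeled triangles; see \cite{KT03,BKPT16,KZ26}.

If the tilings are counted with signs, no restriction on $u,v,w$ is needed.
This was proved by Pak and Robichaux \cite[Theorem~1.1]{PR25}, who encoded
Knutson's recurrence \cite{Knu03} by $O(n^9)$ pieces. That recurrence has four
cases and involves transpositions of distant entries. Its encoding takes three
kinds of labels, a system of indicators, and more than twenty types of
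triangles.

In this paper we prove the theorem using a single local rule, which acts on
two neighboring columns.

\begin{thm}\label{t:main}
For $n\ge 1$, let $\cT_n$ be the set of $O(n^9)$ puzzle pieces constructed in
Section~\ref{s:puzzle}. Let $u,v,w\in S_n$, let $\ell=\binom n2-\inv(u)$, and
let $h\ge\min\{\ell,n-1\}$ be an integer. Then the number of signed puzzles of
the $n\times h$ parallelogram $\Gamma_h(u,v,w)$ with $\cT_n$ is equal to
$c^w_{u,v}$.
\end{thm}

The case $h=\ell$ and $\inv(u)+\inv(v)=\inv(w)$ is the theorem of Pak and
Robichaux, with the same notion of a signed puzzle, the same region, the same
boundary labels and the same bound on the number of pieces. The pieces
themselves are different from those in \cite{PR25}, and this is the source of
the simplification. In addition, the height can be taken to be $n-1$, whereas
$\ell$ can be as large as $\binom n2$, and a small change lowers the number of
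pieces to $O(n^8)$, see Remark~\ref{r:eight}.

The proof rests on two ideas. First, we compute the coefficient of $\Sch_w$ in
$m\,\Sch_u\Sch_v$ for every monomial $m$, and not only for $m=1$. These numbers
satisfy a recurrence which involves only positions $i$ and $i+1$. The operators
in this recurrence are those of Goldin and Knutson \cite{GK21}, see
$\S$\ref{ss:credit}; we derive it directly in a few lines. Second, we apply the
recurrence at $i=1,2,\ldots,n-1$ in turn, skipping the descents of~$u$. This is
a pass of bubble sort, and it fits exactly into one row of the triangular grid.

We assume nothing about Schubert polynomials beyond the two textbook facts in
Section~\ref{s:schubert}. In particular, we use neither Knutson's recurrence
nor Monk's rule. The recurrence is proved in Section~\ref{s:rec}, the pieces
are defined in Section~\ref{s:puzzle}, and Theorem~\ref{t:main} is proved in
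Section~\ref{s:proof}. Section~\ref{s:ex} has two examples, and
Section~\ref{s:finrem} discusses related work.

\section{Standard definitions and notation}\label{s:not}

Write $[n]=\{1,\ldots,n\}$. For $w\in S_n$, let $\inv(w)$ be its number of
inversions, and let $\Des(w)=\{i : w(i)>w(i+1)\}$ be its set of descents. The
permutation $ws_i$ is obtained from $w$ by exchanging the entries in positions
$i$ and $i+1$. The identity is $\one$, and $\wo=(n,\ldots,2,1)$ is the only
element of $S_n$ with $\binom n2$ inversions. As usual,
$S_\infty=\bigcup_n S_n$.

A \emph{puzzle piece} is a unit triangle $\up$ or $\dn$ of the triangular grid
with a label on each edge. Some pieces are colored red. Given a region with
labeled boundary and a set $\cT$ of pieces, a \emph{puzzle} is a tiling of the
region by translates of pieces from $\cT$ in which the labels agree on all
shared edges and on the boundary. A puzzle with $r$ red triangles has
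\emph{sign} $(-1)^r$. Following \cite{PR25}, the sum of the signs of all
puzzles is called the \emph{number of signed puzzles}.

\section{Schubert coefficients}\label{s:schubert}

Let $s_i$ act on $R=\mathbb Z[x_1,x_2,\ldots]$ by exchanging $x_i$ and
$x_{i+1}$, and let $\partial_iF=(F-s_iF)/(x_i-x_{i+1})$. The \emph{Schubert
polynomials} $\Sch_w$ of Lascoux and Sch\"utzenberger \cite{LS82} have the
following properties, see \cite[Ch.~IV]{Mac91} or \cite[Ch.~2]{Man01}.

\begin{enumerate}
\item[(S1)] The polynomials $\Sch_w$, $w\in S_\infty$, form a $\mathbb Z$-basis
of $R$. Each $\Sch_w$ is homogeneous of degree $\inv(w)$, and $\Sch_\one=1$.
\item[(S2)] We have $\partial_i\Sch_w=\Sch_{ws_i}$ if $i\in\Des(w)$, and
$\partial_i\Sch_w=0$ otherwise.
\end{enumerate}

Denote by $\varphi_w(F)$ the coefficient of $\Sch_w$ in $F\in R$. The
\emph{Schubert coefficients} are $c^w_{u,v}=\varphi_w(\Sch_u\Sch_v)$. Expanding
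$F$ in the Schubert basis and applying (S2) gives
\begin{equation}\label{eq:dual}
\varphi_w(\partial_iF)=
\begin{cases}
\varphi_{ws_i}(F) & \text{if } i\notin\Des(w),\\
0 & \text{if } i\in\Des(w).
\end{cases}
\end{equation}
The next well-known fact will keep the set of pieces finite.

\begin{lemma}\label{l:nil}
For all $w\in S_n$, $j\in[n]$ and $F\in R$, we have $\varphi_w(x_j^nF)=0$.
\end{lemma}

\begin{proof}
Expanding $(x_j-x_1)\cdots(x_j-x_n)=0$ shows that $x_j^n$ lies in the ideal
generated by the elementary symmetric polynomials $E_1,\ldots,E_n$ in
$x_1,\ldots,x_n$. So it suffices to show that $\varphi_w(E_kF)=0$ for all $F$.
This holds for $w=\one$, since $\varphi_\one$ is the constant term. Otherwise,
choose $i\in\Des(w)$. Since $i<n$, the operator $\partial_i$ commutes with
multiplication by $E_k$. By \eqref{eq:dual} and induction on $\inv(w)$, we get
$\varphi_w(E_kF)=\varphi_{ws_i}(E_k\,\partial_iF)=0$.
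\end{proof}

\section{The recurrence}\label{s:rec}

Fix $i\in[n-1]$, and define three operators on $R$:
\[
D_0=\partial_i,\qquad D_1=s_i,\qquad D_2=(x_{i+1}-x_i)\,s_i.
\]

\begin{lemma}\label{l:rec}
Let $u,v,w\in S_n$ with $i\notin\Des(u)$, and let $m\in R$. Then
\[
\varphi_w\big(m\,\Sch_u\Sch_v\big)\,=\,
\sum_{v',\,w'}\varphi_{w'}\big(D_k(m)\,\Sch_{us_i}\Sch_{v'}\big).
\]
Here $v'$ is $v$ or, provided $i\in\Des(v)$, is $vs_i$. Similarly, $w'$ is $w$
or, provided $i\notin\Des(w)$, is $ws_i$. The index $k\in\{0,1,2\}$ counts how
many of $v,w$ were changed.
\end{lemma}

\begin{proof}
We omit the subscript $i$ from $\partial_i$ and $s_i$. For all $F,G\in R$, we
have the following form of the Leibniz formula:
\[
(\partial F)\,G\,=\,F\,\partial G+\partial(F\cdot sG).
\]
Indeed, after multiplication by $x_i-x_{i+1}$ both sides become
$FG-(sF)\,G$. Take $F=\Sch_{us_i}$, so that $\partial F=\Sch_u$, and take
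$G=mg$ with $g=\Sch_v$. Substituting
\[
\partial G=(\partial m)\,g+(sm)\,\partial g,\qquad
sG=(sm)\big(g+(x_{i+1}-x_i)\,\partial g\big),
\]
we obtain
\[
m\,\Sch_u\Sch_v\,=\,D_0(m)\,Fg\,+\,D_1(m)\,F\,\partial g
\,+\,\partial\big(D_1(m)\,Fg\big)\,+\,\partial\big(D_2(m)\,F\,\partial g\big).
\]
Now apply $\varphi_w$. Evaluate $\partial g$ by (S2), and the two outer
operators $\partial$ by \eqref{eq:dual}.
\end{proof}

The operators $D_k$ commute with multiplication by all variables other than
$x=x_i$ and $y=x_{i+1}$. They send $x^dy^e$ to
\begin{equation}\label{eq:P}
P_0^{d,e}=\frac{x^dy^e-x^ey^d}{x-y},\qquad
P_1^{d,e}=x^ey^d,\qquad
P_2^{d,e}=x^ey^{d+1}-x^{e+1}y^d.
\end{equation}
Note that $P_0^{d,e}=-P_0^{e,d}$, and that
$P_0^{d,e}=\sum_{j=e}^{d-1}x^jy^{d+e-1-j}$ for $d\ge e$. Thus all nonzero
coefficients of the polynomials \eqref{eq:P} are $\pm1$.

\section{The construction}\label{s:puzzle}

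\subsection{The region}\label{ss:region}
A \emph{letter} is a quadruple $(a,b,c,d)$ with $a,b,c\in[n]$ and
$0\le d\le n-1$. We identify the letter $(a,b,c,0)$ with the triple $(a,b,c)$.

The parallelogram $\Gamma_h(u,v,w)$ has $h$ rows, each consisting of $2n$ unit
triangles $\dn\up\dn\up\cdots\dn\up$. For $j\in[n]$, its $j$-th top edge has
label $(u(j),v(j),w(j))$, and its $j$-th bottom edge has label
$(n+1-j,\,j,\,n+1-j)$. The edges of the left side have label $\circ$, and those
of the right side have label $\ast$. For $h=0$, there is one (empty) puzzle if
the top and bottom labels agree, and none otherwise.

\subsection{Moves}\label{ss:moves}
A \emph{move} $\mu:(X,Y)\to(X',Y')$ replaces a pair of letters $X=(a,b,c,d)$
and $Y=(p,q,r,e)$ by a new pair of letters, in one of the following ways.

\smallskip
\begin{enumerate}
\item[(M1)] If $a>p$, change nothing. The sign of this move is $+1$.

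\smallskip
\item[(M2)] If $a<p$, exchange $a$ with $p$. If $b>q$, we may also exchange $b$
with $q$. If $c<r$, we may also exchange $c$ with $r$. Let $k\in\{0,1,2\}$ be
the number of optional exchanges made. Finally, replace $(d,e)$ by any
$(d',e')$ such that $d',e'\le n-1$ and $x^{d'}y^{e'}$ has a nonzero coefficient
in $P_k^{d,e}$. This coefficient is the sign of the move.
\end{enumerate}

\smallskip\noindent
There are $n^8$ pairs $(X,Y)$ and $O(n)$ moves from each, so there are $O(n^9)$
moves.

\subsection{Puzzle pieces}\label{ss:pieces}
Edge labels are letters, moves, and the two symbols $\circ$ and $\ast$. The set
$\cT_n$ consists of the following $O(n^9)$ triangles, see
Figure~\ref{f:pieces}.

\begin{itemize}
\item For each letter $X$, an \emph{entry piece} $\dn$ with $\circ$ on the left
and $X$ on its other two edges, and an \emph{exit piece} $\up$ with $\ast$ on
the right and $X$ on its other two edges.
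\item For each move $\mu:(X,Y)\to(X',Y')$, the two halves of a rhombus: a piece
$\up$ with left, bottom and right labels $X,X',\mu$, and a piece $\dn$ with
left, top and right labels $\mu,Y,Y'$.
\end{itemize}
The red pieces are the $\up$ halves of the moves with sign $-1$.

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[x=0.95cm,y=1.645cm]
\draw (0,1)--(2,1)--(1,0)--cycle;
\node[above] at (1,1) {$X$};
\node[left] at (0.5,0.5) {$\circ$};
\node[right] at (1.5,0.5) {$X$};
\draw (4,0)--(6,0)--(7,1)--(5,1)--cycle;
\draw[dashed] (5,1)--(6,0);
\node[left] at (4.5,0.5) {$X$};
\node[above] at (6,1) {$Y$};
\node[below] at (5,0) {$X'$};
\node[right] at (6.5,0.5) {$Y'$};
\node[fill=white,inner sep=2pt] at (5.5,0.5) {$\mu$};
\draw (9,0)--(11,0)--(10,1)--cycle;
\node[left] at (9.5,0.5) {$X$};
\node[below] at (10,0) {$X$};
\node[right] at (10.5,0.5) {$\ast$};
\end{tikzpicture}
\caption{An entry piece, the two halves of a move, and an exit piece.}
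\label{f:pieces}
\end{figure}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

A \emph{state} is a quadruple $\sigma=(u,v,w;\alpha)$ with $u,v,w\in S_n$ and
$\alpha\in\{0,\ldots,n-1\}^n$. We view it as a word of length $n$ whose $j$-th
letter is $(u(j),v(j),w(j),\alpha_j)$. Its \emph{value} is
\[
C(\sigma)\,=\,\varphi_w\big(x_1^{\alpha_1}\cdots x_n^{\alpha_n}\,\Sch_u\Sch_v\big).
\]
The top of $\Gamma_h(u,v,w)$ spells the state
$\sigma_{\rm top}=(u,v,w;\mathbf 0)$, of value $c^w_{u,v}$. The bottom spells
the state $\sigma_{\rm bot}=(\wo,\one,\wo;\mathbf 0)$, of value~$1$.

\medskip\noindent
\emph{Moves preserve the value.} A move applied to letters $i$ and $i+1$ of a
state $\sigma$ produces another state $\mu\sigma$. For each fixed $i\in[n-1]$,
we have
\begin{equation}\label{eq:step}
C(\sigma)\,=\,\sum_\mu\,\sgn(\mu)\,C(\mu\sigma),
\end{equation}
where the sum is over all moves from these two letters. If $i\in\Des(u)$, this
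is trivial by (M1). Otherwise, apply Lemma~\ref{l:rec} to
$m=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$, and expand $D_k(m)$ into monomials
using \eqref{eq:P}. Monomials with an exponent at least $n$ contribute zero by
Lemma~\ref{l:nil}. The remaining terms are exactly the moves (M2), with their
signs.

\medskip\noindent
\emph{Rows are passes.} A \emph{pass} is a sequence of $n-1$ moves, applied at
$i=1,2,\ldots,n-1$ in this order. Its sign is the product of the signs of these
moves.

Consider a tiling of one row whose top spells $Y_1\cdots Y_n$. The labels
$\circ$ and $\ast$ force the first triangle to be an entry piece and the last to
be an exit piece. For $i<n$, the edge between the $i$-th $\up$ and the
$(i+1)$-st $\dn$ is labeled by a move $\mu_i$, since no other label occurs both
on the right of a $\up$ and on the left of a $\dn$. Let $Z_i$ and $X'_i$ be the
left and bottom labels of the $i$-th $\up$. The matching conditions say
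precisely that
\[
Z_1=Y_1,\qquad
\mu_i:(Z_i,Y_{i+1})\to(X'_i,Z_{i+1})\ \text{ for } i\in[n-1],\qquad
X'_n=Z_n.
\]
In other words, $\mu_1,\ldots,\mu_{n-1}$ is a pass from the top word
$Y_1\cdots Y_n$ to the bottom word $X'_1\cdots X'_n$. Conversely, every such
pass gives exactly one tiling of the row, and the signs agree. Therefore, the
number of signed puzzles of $\Gamma_h(u,v,w)$ is $N(\sigma_{\rm bot})$, where
$N(\tau)$ denotes the signed number of sequences of $h$ passes from
$\sigma_{\rm top}$ to $\tau$. On the other hand, applying \eqref{eq:step} a
total of $h(n-1)$ times gives
\begin{equation}\label{eq:sum}
c^w_{u,v}\,=\,\sum_\tau\,N(\tau)\,C(\tau).
\end{equation}

\medskip\noindent
\emph{Passes sort $u$.} Every move puts two adjacent entries of the first
permutation in decreasing order, so a pass acts on this permutation as a pass
of bubble sort. It fixes $\wo$, and it adds at least one inversion to any other
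permutation. Hence $\ell$ passes turn $u$ into $\wo$. So do $n-1$ passes, since
by induction the first $t$ passes bring the entries $1,\ldots,t$ to positions
$n,\ldots,n-t+1$, respectively.

Since $h\ge\min\{\ell,n-1\}$, every state with $N(\tau)\ne0$ therefore has the
form $\tau=(\wo,v',w';\alpha)$. Its value is the coefficient of $\Sch_{w'}$ in
a homogeneous polynomial of degree
$\binom n2+\inv(v')+\alpha_1+\cdots+\alpha_n$. As $\inv(w')\le\binom n2$, this
value is zero unless $v'=\one$, $\alpha=\mathbf 0$ and $w'=\wo$, that is,
unless $\tau=\sigma_{\rm bot}$. Thus \eqref{eq:sum} reads
$c^w_{u,v}=N(\sigma_{\rm bot})$, as required. \qed

\begin{rem}\label{r:eight}
The number of pieces can be lowered to $O(n^8)$. All but $O(n^8)$ of the moves
are of type (M2) with $k=0$. In such a move the entries $b,c,q,r$ are
unconstrained and do not affect the sign. Moreover, $b,c$ are copied within the
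$\up$ half, and $q,r$ within the $\dn$ half. So we may shorten the label $\mu$
on the common edge to $(a,p,d,e,d',e')$, and matching pairs of halves still
correspond bijectively to moves. Since $d'+e'=d+e-1$, there are $O(n^5)$
shortened labels, and $O(n^7)$ pieces which carry them.
\end{rem}

\section{Examples}\label{s:ex}

Let $n=3$, $u=132$, $v=213$ and $w=231$, so that $\ell=2$. There are four moves
at $i=1$. They lead to the states
\[
(312,123,231;000),\ \ (312,213,321;000),\ \
(312,123,321;100),\ \ (312,123,321;010).
\]
The first three admit no move at $i=2$, because no optional exchange is
available and $P_0^{0,0}=0$. The last one moves to $\sigma_{\rm bot}$, because
$P_0^{1,0}=1$. Hence there is a single puzzle, shown in Figure~\ref{f:ex}, and
it has no red pieces. This agrees with
$\Sch_{132}\Sch_{213}=(x_1+x_2)\,x_1=\Sch_{312}+\Sch_{231}$.

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[x=1.15cm,y=1.99cm,
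  lab/.style={fill=white,inner sep=1.5pt,font=\small}]
\draw (0,0)--(6,0)--(8,-2)--(2,-2)--cycle;
\draw (1,-1)--(7,-1);
\draw (2,0)--(1,-1) (4,0)--(2,-2) (6,0)--(4,-2) (7,-1)--(6,-2);
\draw[dashed] (2,0)--(4,-2) (4,0)--(6,-2);
\node[lab] at (1,0) {$1220$};
\node[lab] at (3,0) {$3130$};
\node[lab] at (5,0) {$2310$};
\node[lab] at (1.5,-0.5) {$1220$};
\node[lab] at (3.5,-0.5) {$1221$};
\node[lab] at (5.5,-0.5) {$1310$};
\node[lab] at (2,-1) {$3130$};
\node[lab] at (4,-1) {$2220$};
\node[lab] at (6,-1) {$1310$};
\node[lab] at (2.5,-1.5) {$3130$};
\node[lab] at (4.5,-1.5) {$2220$};
\node[lab] at (6.5,-1.5) {$1310$};
\node[lab] at (3,-2) {$3130$};
\node[lab] at (5,-2) {$2220$};
\node[lab] at (7,-2) {$1310$};
\node[left] at (0.5,-0.5) {$\circ$};
\node[left] at (1.5,-1.5) {$\circ$};
\node[right] at (6.5,-0.5) {$\ast$};
\node[right] at (7.5,-1.5) {$\ast$};
\end{tikzpicture}
\caption{The puzzle of $\Gamma_2(132,213,231)$. A letter $(a,b,c,d)$ is written
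$abcd$. Each dashed edge is labeled by the move shown on the sides of its
rhombus.}
\label{f:ex}
\end{figure}

To see a cancellation, take $u=123$, $v=213$, $w=132$ and $h=2$. Then there are
two puzzles. Omitting the last move, which is of type (M1), they are
\begin{align*}
\sigma_{\rm top}&\xrightarrow{\ +\ }(213,213,312;000)
\xrightarrow{\ +\ }(231,213,321;000)\xrightarrow{\ +\ }\sigma_{\rm bot},\\
\sigma_{\rm top}&\xrightarrow{\ -\ }(213,123,312;100)
\xrightarrow{\ +\ }(231,123,321;100)\xrightarrow{\ +\ }\sigma_{\rm bot}.
\end{align*}
Their signs add up to $c^{132}_{123,\,213}=0$.

\section{Final remarks}\label{s:finrem}

\subsection{}\label{ss:credit}
The algebra in Lemma~\ref{l:rec} is not new. Its four terms are those of the
\emph{Schubert structure operator} of Goldin and Knutson
\cite[Theorems~1 and~2]{GK21}, for the simple root $x_{i+1}-x_i$. Their formula
runs along a reduced word for $w$, while ours follows a path from $u$ up to
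$\wo$. Behind both is the coproduct on the nil Hecke ring of Kostant and Kumar
\cite{KK86}. Related signed formulas are due to Duan \cite{Duan05} and to
Berenstein and Richmond \cite{BR15}. Bubble sort and its drawing as a network of
comparators are classical \cite[$\S$5.2.2, $\S$5.3.4]{Knuth98}, and the use of
transfer matrices for puzzles goes back at least to \cite{ZJ09}. The region,
its boundary labels, and the plan of raising $u$ to $\wo$ row by row are taken
from \cite{PR25} and \cite{Knu03}.

What we add is the observation that these ingredients fit together. In the
final remarks of \cite{PR25}, the equivariant variables are named as the
obstacle to using the Goldin--Knutson formula. Our construction stores these
variables as one extra integer per column, and Lemma~\ref{l:nil} keeps that
integer below~$n$.

\subsection{}
It may help to see why the case analysis of \cite{PR25} disappears. Knutson's
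recurrence also begins with the Leibniz formula, but the factor $x_{i+1}-x_i$
is then multiplied out by a Chevalley--Monk formula. This creates the distant
transpositions, which in \cite{PR25} are carried along the rows by transmuter
labels. We leave the factor in the monomial, where later divided differences
remove it. Furthermore, a row in \cite{PR25} must locate the first ascent of
$u$ and act only there. Our rows apply the same rule at every position.

\subsection{}
Pak and Robichaux applied their rule to the polynomiality in $n$ of the sum of
all $c^w_{u,v}$ with $u,v,w\in S_n$ and $\inv(w)$ fixed
\cite[Theorem~1.2]{PR25}. We do not revisit this application. Stelzer
\cite{Ste25} gave a short proof without puzzles, which specifies the range of
$n$, finds the leading term, and covers all classical types.

\begin{thebibliography}{BKPT16}

\bibitem[BR15]{BR15}
A.~Berenstein and E.~Richmond, Littlewood--Richardson coefficients for
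reflection groups, \emph{Adv. Math.} \textbf{284} (2015), 54--111.

\bibitem[BKPT16]{BKPT16}
A.~S.~Buch, A.~Kresch, K.~Purbhoo and H.~Tamvakis, The puzzle conjecture for
the cohomology of two-step flag manifolds, \emph{J. Algebraic Combin.}
\textbf{44} (2016), 973--1007.

\bibitem[Dua05]{Duan05}
H.~Duan, Multiplicative rule of Schubert classes, \emph{Invent. Math.}
\textbf{159} (2005), 407--436.

\bibitem[GK21]{GK21}
R.~Goldin and A.~Knutson, Schubert structure operators and $K_T^*(G/B)$,
\emph{Pure Appl. Math. Q.} \textbf{17} (2021); arXiv:1909.05283.

\bibitem[Knu98]{Knuth98}
D.~E.~Knuth, \emph{The art of computer programming}, Vol.~3, second ed.,
Addison-Wesley, 1998.

\bibitem[Knu03]{Knu03}
A.~Knutson, A Schubert calculus recurrence from the noncomplex $W$-action on
$G/B$, preprint (2003); arXiv:math/0306304.

\bibitem[KT03]{KT03}
A.~Knutson and T.~Tao, Puzzles and (equivariant) cohomology of Grassmannians,
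\emph{Duke Math. J.} \textbf{119} (2003), 221--260.

\bibitem[KZ26]{KZ26}
A.~Knutson and P.~Zinn-Justin, Schubert puzzles and integrability I: invariant
trilinear forms, \emph{Comm. Amer. Math. Soc.} (2026); doi:10.1090/cams/56.

\bibitem[KK86]{KK86}
B.~Kostant and S.~Kumar, The nil Hecke ring and cohomology of $G/P$ for a
Kac--Moody group $G$, \emph{Adv. Math.} \textbf{62} (1986), 187--237.

\bibitem[LS82]{LS82}
A.~Lascoux and M.-P.~Sch\"utzenberger, Polyn\^omes de Schubert,
\emph{C.~R. Acad. Sci. Paris S\'er.~I Math.} \textbf{294} (1982), 447--450.

\bibitem[Mac91]{Mac91}
I.~G.~Macdonald, \emph{Notes on Schubert polynomials}, Publ. LaCIM, UQAM,
Montreal, 1991.

\bibitem[Man01]{Man01}
L.~Manivel, \emph{Symmetric functions, Schubert polynomials and degeneracy
loci}, SMF/AMS, Providence, RI, 2001.

\bibitem[PR25]{PR25}
I.~Pak and C.~Robichaux, Signed puzzles for Schubert coefficients (2025);
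arXiv:2504.17734.

\bibitem[Sta00]{Sta00}
R.~P.~Stanley, Positivity problems and conjectures in algebraic combinatorics,
in \emph{Mathematics: frontiers and perspectives}, AMS, Providence, RI, 2000,
295--319.

\bibitem[Ste25]{Ste25}
A.~Stelzer, Sums of Schubert structure constants with bounded Coxeter length,
preprint (2025); arXiv:2506.13684.

\bibitem[ZJ09]{ZJ09}
P.~Zinn-Justin, Littlewood--Richardson coefficients and integrable tilings,
\emph{Electron. J. Combin.} \textbf{16} (2009), Research Paper~12.

\end{thebibliography}

\end{document}
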